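\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Hy}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sign}{sign}
\newcommand{\shn}{\operatorname{sh}}
\newcommand{\gfour}{g_4^{\mathrm{top}}}
\newcommand{\galg}{g_{\mathrm{alg}}}
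\newcommand{\gZ}{g_{\Z}}
\newcommand{\gcyc}{g^{\mathrm{cyc}}}
\newcommand{\qm}[1]{\langle #1\rangle}

\title{Topological Shaking Numbers and the Algebraic Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the $\Z$-genus of every shaking of every knot, and deduce that every $\Z/n\Z$-shake slice knot has $n$-shaking number at most $2\galg+1$. For $|n|\ge2$ the hypothesis on the complement cannot be dropped: there are $n$-shake slice knots of algebraic genus one with arbitrarily large shaking number. Along the way we prove that the $\Z$-genus and the algebraic genus agree for all links.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}
For a knot $K\subset S^3$ and an integer $n$, the trace $X_n(K)$ is the union of $B^4$ and a $2$-handle attached along $K$ with framing $n$. Denote its cocore by $C$. A \textit{generating surface} is a closed, connected, oriented, locally flat surface in $X_n(K)$ that is transverse to $C$ and generates $H_2(X_n(K);\Z)$. The knot is \textit{$n$-shake slice} if it has a generating sphere. It is \textit{$\Z/n\Z$-shake slice} if it has one with cyclic complement, meaning that the complement has cyclic fundamental group, necessarily $\Z/n\Z$. The \textit{$n$-shaking number} $\shn_n(K)\in\{1,3,5,\dots,\infty\}$ is the least number of points in which a generating sphere meets $C$.

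These invariants were studied by Feller-Miller-Nagel-Orson-Powell-Ray, who showed \cite[Proposition 8.8]{FMNOPR} that
\[
    2\gfour(K)+1\le\shn_1(K)\le2\galg(K)+1
\]
whenever $\Arf(K)=0$. Here $\gfour$ is the topological slice genus and $\galg$ is the algebraic genus of Feller and Lewark \cite{FL18}. In \cite[\S8.1]{FMNOPR} they proposed an extension to other framings. Shen \cite[Theorem 1.2]{Shen} obtained one for cables, proving that $\shn_n(C_{n,1}(J))\le2\galg(J)+1$ if $n\ge1$ and $\Arf(J)=0$. The certificates used there exist only when $\Delta_K\equiv1\pmod{t^n-1}$, and \cite[Question 6.2]{Shen} asks for a bound when this congruence fails.

This paper proves the bound for all $\Z/n\Z$-shake slice knots, and disproves it for general $n$-shake slice knots. Following \cite{Shen}, let the \textit{genus-intersection profile} $\cP_n(K)$ be the set of pairs $(g,r)$ for which some generating surface of genus $g$ meets $C$ in $2r+1$ points. Alexander polynomials of knots are taken to be symmetric, with $\Delta_K(1)=1$, and $\sigma_K$ is the Levine-Tristram signature.

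\begin{theorem}\label{main-bound}
Let $n\neq0$, and let $K$ be any $\Z/n\Z$-shake slice knot. Then
\[
    2\gfour(K)+1\le\shn_n(K)\le2\galg(K)+1,
\]
and some generating sphere with cyclic complement meets $C$ in exactly $2\galg(K)+1$ points. If $\gfour(K)=\galg(K)=k$, then $\cP_n(K)=\{(g,r)\in\Z_{\ge0}^2\mid g+r\ge k\}$.
\end{theorem}

Shen's cables are $\Z/n\Z$-shake slice and satisfy $\galg(C_{n,1}(J))\le\galg(J)$ \cite{FMP22,McCoy}, so Shen's bound is a special case.

Theorem \ref{main-bound} comes from an exact formula that holds for every knot and in every genus. The \textit{shaking} $S_{2r+1,n}(K)$ is the link of $2r+1$ $n$-framed parallels of $K$, of which $r$ have the reversed orientation. A \textit{$\Z$-surface} for a link $L$ is a connected, oriented, locally flat surface in $B^4$ with boundary $L$ whose complement has fundamental group $\Z$. The least genus of such a surface is $\gZ(L)$. Let $\gcyc_n(K)$ be the least genus of a generating surface with cyclic complement. Finally, a Seifert matrix $V$ defines a $(-t)$-quadratic form over $\Z[t]/(t^n-1)$, with pairing $V-tV^T$. Let $w_n(V)$ be its Witt index, the largest number of hyperbolic planes that split off; see Section \ref{sec:modules}.

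\begin{theorem}\label{main-formula}
Let $K$ be a knot with a $2G\times2G$ Seifert matrix $V$. For all $n\ne0$ and $r\ge0$,
\[
    \gZ\bigl(S_{2r+1,n}(K)\bigr)=\max\{\galg(K)-r,\ \gcyc_n(K)\},
    \qquad \gcyc_n(K)=G-w_{|n|}(V).
\]
\end{theorem}

In particular, the number $2\galg(K)+1$ in Theorem \ref{main-bound} is the exact minimum over generating spheres $S$ with $\pi_1(X_n(K)\setminus(S\cup C))\cong\Z$. The knots to which that theorem applies can be recognized from classical invariants.

\begin{theorem}\label{main-criterion}
Let $n\ne0$. A knot $K$ is $\Z/n\Z$-shake slice if and only if
\begin{enumerate}[label=(\roman*)]
    \item $\Delta_K(t)=u(t)u(t^{-1})$ in $\Z[t^{\pm1}]/(t^n-1)$ for some unit $u$ of this ring,
    \item $\Arf(K)=0$, and
    \item $\sigma_K(\zeta)=0$ whenever $\zeta^n=1$.
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{FMNOPR} with one amendment. That theorem has the weaker condition $\prod_{\zeta^n=1}\Delta_K(\zeta)=1$ in place of (i). Proposition \ref{twenty-nine} shows that the weaker condition does not suffice for $n=29$. We therefore prove Theorem \ref{main-criterion} here and make no use of \cite[Theorem 1.1]{FMNOPR}.

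For $n=\pm1$, every generating sphere has simply connected complement. At every other nonzero framing, the hypothesis on the complement in Theorem \ref{main-bound} is essential.

\begin{theorem}\label{main-noncyclic}
For every $n$ with $|n|\ge2$ and every $r\ge0$, there is a knot $K$ with
\[
    \gfour(K)=\galg(K)=1,\qquad 2r+1<\shn_n(K)<\infty.
\]
\end{theorem}

So a finite shaking number need not equal $2\gfour+1$, and it is not bounded by any function of $\gfour$ or $\galg$.

Theorem \ref{main-formula} has two algebraic inputs. One is cancellation of hyperbolic planes over $\Z[t]/(t^n-1)$, with no assumption on rank or nonsingularity. The other is a linearization argument, which converts hyperbolic summands over $\Z[t^{\pm1}]$ into Alexander-trivial subgroups of an enlarged Seifert form. The latter also proves a conjecture of Feller and Lewark \cite{FL18}, restated in \cite[\S1]{FPP}, which was known for knots \cite{FL19} and boundary links \cite{FPP}.

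\begin{theorem}\label{main-links}
Every oriented link $L$ satisfies $\gZ(L)=\galg(L)$.
\end{theorem}

\vspace{6pt}
\paragraph{Organization}
Section \ref{sec:profiles} relates generating surfaces to $\Z$-surfaces. Section \ref{sec:algebra} proves Theorem \ref{main-links} and the cancellation theorem. Section \ref{sec:shakings} proves Theorems \ref{main-bound}, \ref{main-formula} and \ref{main-criterion} and computes examples. Section \ref{sec:signatures} proves Theorem \ref{main-noncyclic}. Section \ref{sec:scope} treats the norm condition, framing zero, and a remaining question.

\section{Genus-intersection profiles and cyclic complements}\label{sec:profiles}
All surfaces are locally flat, and we use normal bundles and transversality as in \cite[Chapter 9]{FQ}. Passing to the reversed mirror of $K$ replaces $(n,V)$ by $(-n,-V)$ and preserves Witt indices. We may therefore assume $n\ge1$ in all proofs. Abbreviate $S_{2r+1,n}(K)$ to $L_r$.

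Deleting a neighborhood of $C$ turns a generating surface $\Sigma$ with $2r+1$ cocore intersections into a connected surface $F\subset B^4$ of the same genus with boundary $L_r$. Capping with parallel core disks reverses this operation \cite[Lemma 8.3]{FMNOPR}. Under this correspondence,
\[
    \pi_1\bigl(X_n(K)\setminus(\Sigma\cup C)\bigr)\cong\pi_1(B^4\setminus F).
\]
The first inequality below is \cite[Remark 8.6]{FMNOPR}. For the analogue of (b) at framing zero, see \cite{FPP}.

\begin{proposition}\label{geometry}
For every knot $K$, the following hold.
\begin{enumerate}[label=(\alph*)]
    \item Each $(g,r)\in\cP_n(K)$ satisfies $g+r\ge\gfour(K)$. Moreover, $\gZ(L_r)+r\ge\gZ(K)$.
    \item Capping a $\Z$-surface for $L_r$ gives a generating surface with cyclic complement, and $\gcyc_n(K)=\min_r\gZ(L_r)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (a), pair off oppositely oriented components to write $L_r=K\cup\partial A$, where $A$ is a union of $r$ disjoint annuli missing $K$. Let $F$ be a connected surface of genus $g$ bounded by $L_r$. In an external collar $S^3\times[0,1]$, extend $F$ by
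\[
    (K\times[0,1])\cup(\partial A\times[0,\tfrac12])\cup(A\times\{\tfrac12\}).
\]
The result has genus $g+r$ and boundary $K$. The map $\pi_1(S^3\setminus(K\cup A))\to\pi_1(S^3\setminus K)$ is onto, so van Kampen's theorem, applied at level $\frac12$, shows that the new complement group is a quotient of the old one. If $F$ is a $\Z$-surface, then so is the new surface.

For (b), let $\Pi=\pi_1(X_n(K)\setminus(\Sigma\cup C))$, and let $\ell\in\Pi$ be a meridian of $C$. Then $\pi_1(X_n(K)\setminus\Sigma)$ is the quotient of $\Pi$ by the normal closure of $\ell$. This proves the first assertion and the inequality $\gcyc_n(K)\le\gZ(L_r)$.

Conversely, suppose that $\Sigma$ has cyclic complement. The group $\Pi\cong\pi_1(B^4\setminus F)$ is generated by finitely many meridians $m_1,\dots,m_k$ of $\Sigma$. A finger move of $\Sigma$ through $C$ along a suitable arc changes $\Pi$ by adding the relation $[m_i,\ell]=1$ \cite{Casson}. These moves are isotopies of $\Sigma$. After $k$ of them, $\ell$ is central and $\Pi/\langle\ell\rangle$ is cyclic. Hence $\Pi$ is abelian and equals $H_1(B^4\setminus F)\cong\Z$. Thus some $L_r$ bounds a $\Z$-surface with the genus of $\Sigma$.
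\end{proof}

\section{An algebraic criterion and a cancellation theorem}\label{sec:algebra}
Put $\Lambda=\Z[t^{\pm1}]$ and $R=\Lambda/(t^n-1)$, with involution $\bar t=t^{-1}$. A star denotes the conjugate transpose.

\subsection{Quadratic modules}\label{sec:modules}
By a \textit{quadratic module} over $\Lambda$ or $R$ we mean a finitely generated module $M$ with a sesquilinear form $\psi$, conjugate-linear in the first variable. As in Wall's theory of quadratic forms, we retain only
\[
    \lambda(x,y)=\psi(x,y)-t\,\overline{\psi(y,x)},\qquad
    \mu(x)=\psi(x,x)\bmod\{c+t\bar c\},
\]
and isometries are required to preserve $\lambda$ and $\mu$. We allow $\lambda$ to be degenerate. One has
\[
    \lambda(y,x)=-t\,\overline{\lambda(x,y)},\qquad \mu(x+y)=\mu(x)+\mu(y)+\lambda(x,y).
\]
The involution $t^i\mapsto t^{1-i}$ fixes no monomial of $\Lambda$. Hence every $a\in\Lambda$ with $a=t\bar a$ has the form $c+t\bar c$, and \emph{over $\Lambda$ the pairing $\lambda$ determines $\mu$}.

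A square integer matrix $\theta$ defines a free quadratic module $\qm\theta$ over $\Lambda$, with $\psi=\theta$. Its pairing has matrix $\Phi_\theta=\theta-t\theta^T$. Let $\Hy(a)$ be the free module on $e,f$ with $\psi=\begin{psmallmatrix}0&a\\0&0\end{psmallmatrix}$, and call $\Hy=\Hy(1)$ the \textit{hyperbolic plane}. The \textit{Witt index} $\ind M$ is the largest $s$ for which some linear map $\Hy^s\to M$ preserves $\lambda$ and $\mu$. Since $\Hy$ is nonsingular, such a map gives an orthogonal splitting $M\cong M'\oplus\Hy^s$. We write $M_R=M\otimes_\Lambda R$ and define $w_n(V)=\ind\qm V_R$.

\begin{lemma}\label{isotropic}
Suppose $x_1,\dots,x_s,y_1,\dots,y_s\in M$ satisfy $\lambda(x_i,x_j)=0$, $\mu(x_i)=0$ and $\lambda(x_i,y_j)=\delta_{ij}$. Then $\ind M\ge s$.
\end{lemma}

\begin{proof}
The vectors $y_j'=y_j-\sum_i\overline{\psi(y_j,y_i)}\,x_i$ satisfy $\lambda(x_i,y_j')=\delta_{ij}$, $\lambda(y_i',y_j')=0$ and $\mu(y_j')=0$.
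\end{proof}

\subsection{From hyperbolic summands to embedded surfaces}
A subgroup of the first homology of a Seifert surface is \textit{Alexander-trivial} if the matrix $T$ of the Seifert form on it has $\det\Phi_T\in\Lambda^\times$. The algebraic genus $\galg(L)$ is the minimum of $G-d$ over connected Seifert surfaces for $L$ of genus $G$ with an Alexander-trivial subgroup of rank $2d$. Using Freedman's disk theorem, Feller and Lewark proved that $\gZ(L)\le\galg(L)$ for every link \cite[Theorem 1]{FL18}. The following statement contains Theorem \ref{main-links}.

\begin{theorem}\label{link-criterion}
Let $\theta$ be a Seifert matrix of a connected Seifert surface $F_0$ of genus $G$ for a link $L$. For all sufficiently large $k$,
\[
    \gZ(L)=\galg(L)=G+k-\ind\bigl(\qm\theta\oplus\Hy^k\bigr).
\]
\end{theorem}

\begin{proof}
Denote the last expression by $g_k$. It is nonincreasing in $k$. Since $\gZ\le\galg$, it suffices to show that $g_k\le\gZ(L)$ for some $k$ and that $\galg(L)\le g_k$ for all $k$.

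\smallskip
\textit{The first inequality.} We use the stabilization argument of Baykur and Sunukjian \cite{BS}, which was applied to $\Z$-surfaces for knots by Conway and Powell \cite[Proposition 1.6]{CP}. Let $F$ be a $\Z$-surface for $L$ of genus $g$, with exterior $W$. Choose a map from the link exterior to $S^1$ that has $F_0$ as a regular preimage and is a projection on each boundary torus. It represents the restriction of a generator of $H^1(W)$, so it extends over $W$. After a homotopy relative to the link exterior, the extension restricts to a trivialization of the normal circle bundle of $F$. By transversality, $F$ and $F_0$ cobound a connected, oriented, bicollared $3$-manifold in $B^4$.

Give this $3$-manifold a handle decomposition relative to $F$ with only $1$- and $2$-handles. Its middle level $F'$ is obtained from $F$ by adding $d$ tubes, and from the pushed-in surface $F_0$ by adding $k$ tubes, where $g+d=G+k$. Both $F$ and $F_0$ are $\Z$-surfaces. For such a surface the meridian generates the complement group, so the core of any tube is homotopic, and hence isotopic, to a trivial arc. Adding the tube is therefore a connected sum with an unknotted torus; see \cite{BS,CP}. This preserves the complement group and adds
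\[
    \begin{pmatrix}0&1-\bar t\\1-t&0\end{pmatrix}=(1-\bar t)\begin{pmatrix}0&1\\-t&0\end{pmatrix}
\]
to the $\Lambda$-valued intersection form of the exterior.

The infinite cyclic cover of the exterior of $F_0$ is a chain of $4$-balls glued along copies of $F_0\times I$. Its second homology is $H_1(F_0)\otimes\Lambda$, and with suitable orientation conventions its intersection form is
\[
    (1-\bar t)\theta+(1-t)\theta^T=(1-\bar t)\Phi_\theta;
\]
see \cite{Ko} or the proof of \cite[Lemma 5.4]{COT}. Compute the intersection form of the exterior of $F'$ in the two ways and divide by $1-\bar t$. This shows that $\qm\theta\oplus\Hy^k$ contains $\Hy^d$. Hence $g_k\le G+k-d=g$.

\smallskip
\textit{The second inequality.} For any integer column $\xi$, the elementary enlargements
\[
    \theta_-=\begin{pmatrix}\theta&\xi&0\\0&0&1\\0&0&0\end{pmatrix},\qquad
    \theta_+=\begin{pmatrix}\theta&0&0\\\xi^T&0&0\\0&1&0\end{pmatrix}
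\]
are Seifert matrices of surfaces obtained by adding a tube to $F_0$ in $S^3$. Taking $\xi=0$ shows that we may assume $k=0$. Write $\qm\theta\cong\Hy^d\oplus M$ with $d=\ind\qm\theta$. The module $M$ is projective, hence free \cite{Swan}. Let $m$ be its rank. It suffices to find an iterated enlargement of $\theta$ with an Alexander-trivial subgroup of corank $m$.

For a matrix $Y$ over $\Lambda$ with $m$ columns, put
\[
    \beta(\theta,Y)=\det\begin{pmatrix}\Phi_\theta&Y\\Y^*&0\end{pmatrix}.
\]
Choose $Y$ so that $Y^*$ is the matrix of the projection onto $M\cong\Lambda^m$. In a basis adapted to the splitting, one sees that $\beta(\theta,Y)$ is a unit.

We now make $Y$ constant by a version of Higman's linearization trick. For any row $c\in\Lambda^m$,
\begin{equation}\label{eq:linearize}
    \beta\left(\theta_\pm,\begin{psmallmatrix}Y\\0\\c\end{psmallmatrix}\right)=t\,\beta(\theta,\,Y+t^{\pm1}\xi c).
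\end{equation}
Indeed, the matrices on the left, for $\theta_-$ and $\theta_+$ respectively, are
\[
    \begin{pmatrix}\Phi_\theta&\xi&0&Y\\-t\xi^T&0&1&0\\0&-t&0&c\\Y^*&0&c^*&0\end{pmatrix},\qquad
    \begin{pmatrix}\Phi_\theta&-t\xi&0&Y\\\xi^T&0&-t&0\\0&1&0&c\\Y^*&0&c^*&0\end{pmatrix}.
\]
In each, the central $2\times2$ block has determinant $t$, and its Schur complement is the matrix on the right of \eqref{eq:linearize}.

Let $\xi$ be the $i$th standard basis vector, and let $tc$ be the sum of the terms of positive degree in the $i$th row of $Y$. Reading \eqref{eq:linearize} from right to left, we may delete these terms at the cost of enlarging $\theta$ and appending the rows $0$ and $c$. The row $c$ is polynomial in $t$ and has smaller degree than $tc$. Terms of negative degree are treated in the same way. After finitely many steps we have an enlargement $\theta'$ and an \emph{integer} matrix $Y'$ for which $\beta(\theta',Y')$ is a unit.

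Setting $t=1$ shows that $Y'$ has an integral left inverse. After an integral change of basis, $Y'=\begin{psmallmatrix}0\\I_m\end{psmallmatrix}$. Then $\beta(\theta',Y')=\pm\det\Phi_T$, where $T$ is obtained from $\theta'$ by deleting the last $m$ rows and columns. This is the required subgroup.
\end{proof}

\subsection{Cancellation over the group ring}
Closely related results for ordinary Hermitian forms over finite group rings are due to Lee-Wilczy\'nski \cite{LW} and Hambleton-Kreck \cite{HK}. We need the $(-t)$-quadratic case, including singular forms and forms of rank two, and give a direct proof.

\begin{theorem}\label{cancellation}
Every quadratic module $M$ over $R$ satisfies $\ind(M\oplus\Hy)=\ind M+1$.
\end{theorem}

\begin{proof}
We prove the following claim. \textit{Let $B$ be a quadratic module over $R$, and let $x\in B\oplus\Hy^2$ satisfy $\mu(x)=0$ and $\lambda(y,x)=1$ for some $y$. Then an isometry of $B\oplus\Hy^2$ carries $x$ to $e_1$.}

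The claim implies the theorem. If $M\oplus\Hy\cong M'\oplus\Hy^{s+1}$ with $s\ge1$, apply it to the basis vector $x=e$ of the plane on the left. This gives
\[
    M\cong x^\perp/Rx\cong e_1^\perp/Re_1\cong M'\oplus\Hy^s.
\]

Write $x=v+\sum_{i=1}^2(a_ie_i+b_if_i)$ with $v\in B$, and regard $a,b\in R^2$ as columns. On $\Hy^2$ we have $\psi((a,b),(a',b'))=a^*b'$. For $Q\in GL_2(R)$ and any $2\times2$ matrix $P$, the following are therefore isometries:
\begin{align}
    (a,b)&\mapsto(Qa,\ (Q^*)^{-1}b),\label{move1}\\
    (a,b)&\mapsto(a+(P+\bar tP^*)b,\ b),\label{move2}\\
    (a,b)&\mapsto(a,\ b+(P+tP^*)a).\label{move3}
\end{align}
If $\mu(u)=0$ and $\lambda(u,w)=0$, then direct expansion shows that the unipotent Eichler transformation
\[
    \tau_{u,w}(z)=z+\lambda(u,z)w+\bigl(\bar t\lambda(w,z)-\overline{\psi(w,w)}\,\lambda(u,z)\bigr)u
\]
is also an isometry. Let $\fb$ denote the ideal $(b_1,b_2)$. The first four steps make $a$ unimodular.

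\smallskip
\textit{Step 1: make $(a,b)$ unimodular.} By hypothesis there is $w\in B$ such that $(a_1,a_2,\lambda(w,v))$ is unimodular modulo $\fb$. The ring $R/\fb$ is Noetherian of dimension at most one. By Bass's stable range theorem \cite[V.3.5]{Bass}, we can make $(a_1,a_2)$ unimodular modulo $\fb$ by adding multiples of $\lambda(w,v)$ to its entries. The maps $\tau_{e_i,cw}$ achieve this. They fix $b$, and modulo $\fb$ they fix $v$ and add $\bar t\bar c\lambda(w,v)$ to $a_i$. The moves \eqref{move1}--\eqref{move3} will keep $(a,b)$ unimodular.

\smallskip
\textit{Step 2: make $a$ unimodular modulo $1+t$.} The ring $R/(1+t)$ is $\Z$ or $\Z/2\Z$, with trivial involution. Over this ring, the moves \eqref{move1}--\eqref{move3} with integer matrices induce all elementary row and column additions on
\[
    \begin{pmatrix}a_1&-b_2\\a_2&b_1\end{pmatrix}.
\]
The entries generate the unit ideal, so the Euclidean algorithm makes the first column unimodular. This is the classical argument for integral lattices.

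\smallskip
Call a maximal ideal \textit{bad} if it contains $a_1$ and $a_2$. Let $\Omega$ be the set of complex $n$th roots of unity other than $-1$. If an ideal has nonzero image in $\Z[\zeta]$ for every $\zeta\in\Omega$, then it lies in only finitely many maximal ideals that do not contain $1+t$. Indeed, each of these is the preimage of a maximal ideal of one of the rings $\Z[\zeta]$.

\smallskip
\textit{Step 3: arrange that no bad ideal contains $(1+t)\fb\bar\fb$, and that $b^*a$ vanishes nowhere on $\Omega$.} By \eqref{move3} we may add $k(1+t)a$ to $b$, for any $k\in\Z$. For large $k$ this gives $b(\zeta)\ne0$ for every $\zeta\in\Omega$. We keep $b$ fixed for the rest of Steps 3 and 4.

By \eqref{move2} we may add $(c+\bar t\bar c)b$ to $a$. This does not change $a$ modulo $1+t$ or modulo $\fb$, so no bad ideal contains $(1+t)\fb$, before or after the move. Let $\mathcal S$ be the finite set of maximal ideals containing $\bar\fb$ but not $(1+t)\fb$. Their conjugates contain $\fb$, and so are not in $\mathcal S$. Choose $c$ congruent to $1$ modulo the bad members of $\mathcal S$, and to $0$ modulo the other members and all conjugates of members. After the move, no member of $\mathcal S$ is bad.

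Adding to $c$ an integer $k$ that lies in every member of $\mathcal S$ preserves these congruences. It changes $(b^*a)(\zeta)$ by $k(1+\bar\zeta)\|b(\zeta)\|^2$. A large such $k$ completes the step.

\smallskip
\textit{Step 4: remove the remaining bad ideals.} Put $u=(-\bar b_2,\bar b_1)^T$, so that $u^*b=b^*u=0$. For a row $z$, the move \eqref{move2} with $P=uz$ adds $(zb)u$ to $a$. Thus we may add $cu$ to $a$ for any $c\in\fb$, and this leaves $b^*a$ unchanged.

Let $\mathcal T$ be the finite set of maximal ideals containing $b^*a$ but not $(1+t)\fb\bar\fb$. Choose $c\in(1+t)\fb$ congruent to $1$ modulo the bad members of $\mathcal T$ and to $0$ modulo the others. After the move, no member of $\mathcal T$ is bad, because $u$ is nonzero modulo each of them. No ideal containing $(1+t)\fb\bar\fb$ has become bad, because $cu$ vanishes modulo it. Every bad ideal contains $b^*a$, so none remain.

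\smallskip
\textit{Step 5.} Now $a$ is unimodular, and \eqref{move1} makes $a=(1,0)^T$. Then $x=e_1+b_1f_1+w$, with $w$ orthogonal to $e_1$ and $f_1$. Since $\lambda(f_1,x)=-t$, the map $\tau_{f_1,\bar tw}$ carries $x$ to a vector $e_1+b'f_1$. The condition $\mu(x)=0$ says that $b'=c+t\bar c$ for some $c$, and \eqref{move3} removes this term.
\end{proof}

\section{Shakings and exact shaking numbers}\label{sec:shakings}

\subsection{The \texorpdfstring{$\Z$}{Z}-genus of a shaking}
Put $\kappa=1-t^n$. We will see that each additional pair of strands in a shaking contributes a summand $\Hy(\kappa)$. Such a summand allows one hyperbolic plane to be lifted from $R$ to $\Lambda$.

\begin{lemma}\label{lifting}
If $M$ is a quadratic module over $\Lambda$ and $\ind M_R\ge s$, then $\ind(M\oplus\Hy(\kappa)^s)\ge s$.
\end{lemma}

\begin{proof}
Lift a hyperbolic basis of $\Hy^s\subset M_R$ to vectors $x_i,y_i\in M$. There are matrices $P,N$ over $\Lambda$ with
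\[
    \lambda(x_i,x_j)=\kappa P_{ij}-t\bar\kappa\,\overline{P_{ji}},\qquad \lambda(x_i,y_j)=\delta_{ij}+\kappa N_{ij}.
\]
We may take $P$ upper triangular. Its diagonal entries exist because $\mu(x_i)$ vanishes over $R$, which means that $\psi(x_i,x_i)=c_i+t\bar c_i+\kappa P_{ii}$. With $e_i,f_i$ the basis of $\Hy(\kappa)^s$, set
\[
    \hat x_j=x_j+e_j-\sum_iP_{ij}f_i,\qquad \hat y_j=y_j-\sum_iN_{ij}f_i.
\]
Since $\lambda(e_i,f_i)=\kappa$ and $\lambda(f_i,e_i)=-t\bar\kappa$, we get $\lambda(\hat x_i,\hat x_j)=0$ and $\lambda(\hat x_i,\hat y_j)=\delta_{ij}$. Over $\Lambda$ this forces $\mu(\hat x_i)=0$, and Lemma \ref{isotropic} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-formula}]
By \cite[Lemma 8.9]{FMNOPR}, in the form recalled in \cite[Section 3]{Shen}, the link $L_r$ has a connected Seifert surface of genus $G+r(n-1)$ with Seifert matrix
\[
    V\oplus M_n^{\oplus r},\qquad M_n=\begin{pmatrix}0&I_n\\Z_n&0\end{pmatrix},
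\]
where $Z_n$ is the permutation matrix of an $n$-cycle. The pairing of $\qm{M_n}$ vanishes on each half of the basis, and pairs the two halves by $I_n-tZ_n^T$. Row and column operations over $\Lambda$ reduce this matrix to $\operatorname{diag}(1,\dots,1,\kappa)$. Thus $\qm{M_n}\cong\Hy^{n-1}\oplus\Hy(\kappa)$.

Put $h=\galg(K)=\gZ(K)$ and $c=G-w_n(V)$. For large $k$, Theorem \ref{link-criterion} applied to $L_r$ and to $K$ gives
\begin{gather}
    \gZ(L_r)=G+k-\ind\bigl(\qm V\oplus\Hy^k\oplus\Hy(\kappa)^r\bigr),\label{eq:genus}\\
    \qm V\oplus\Hy^k\cong M\oplus\Hy^{G+k-h}\label{eq:split}
\end{gather}
for some $M$. Reducing \eqref{eq:split} to $R$ and applying Theorem \ref{cancellation}, we find that $\ind M_R=h-c$. Apply Lemma \ref{lifting} with $s=\min\{r,h-c\}$. The index in \eqref{eq:genus} is then at least $G+k-h+s$, so
\[
    \gZ(L_r)\le h-s=\max\{h-r,c\}.
\]

Conversely, Proposition \ref{geometry}(a) gives $\gZ(L_r)\ge h-r$. Over $R$ the form on $\Hy(\kappa)$ is zero, so projecting away from these summands preserves $\lambda$ and $\mu$. The index in \eqref{eq:genus} is therefore at most $\ind(\qm V_R\oplus\Hy^k)=G+k-c$. Hence $\gZ(L_r)\ge c$.

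We conclude that $\gZ(L_r)=\max\{h-r,c\}$. Taking the minimum over $r$ and using Proposition \ref{geometry}(b) identifies $c$ with $\gcyc_n(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-bound}]
Here $\gcyc_n(K)=0$. By Theorem \ref{main-formula}, and after adding unknotted tori if necessary, $L_r$ bounds a $\Z$-surface of genus $g$ whenever $g+r\ge\galg(K)$. By Proposition \ref{geometry}(b), each such pair is realized by a generating surface with cyclic complement. This includes $(0,\galg(K))$. The lower bounds follow from Proposition \ref{geometry}(a).
\end{proof}

\subsection{A criterion in classical invariants}
We use two facts about finite cyclic groups. First, $SK_1(R)=0$, so Whitehead torsion is detected by the determinant \cite{Oliver}. Second, the multisignature is injective on the simple surgery group $L^s_0(R)$ \cite{Wall,HT}. Together they give the following statement. If an even Hermitian matrix $A=B+B^*$ over $R$ has determinant $\pm1$, and $A(\zeta)$ has signature zero whenever $\zeta^n=1$, then $A$ is stably congruent to a sum of copies of $\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}$. The same surgery group is used in \cite[Section 5]{FMNOPR}.

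\begin{proof}[Proof of Theorem \ref{main-criterion}]
By Theorem \ref{main-formula}, $K$ is $\Z/n\Z$-shake slice if and only if $w_n(V)=G$, for one or equivalently any Seifert matrix $V$.

Suppose that $w_n(V)=G$, and let the columns of $Q$ be a hyperbolic basis of $\qm V_R$. Taking the determinant of $Q^*\Phi_VQ$ gives $\det Q\cdot\overline{\det Q}\cdot t^G\Delta_K=t^G$, which proves (i). The columns of $Q(1)$ form a symplectic basis of vectors $x$ with $x^TVx$ even, which proves (ii). If $\zeta^n=1$ and $\zeta\ne1$, then the nonsingular Hermitian matrix $(1-\bar\zeta)\Phi_V(\zeta)$ has an isotropic subspace of half dimension, which proves (iii).

Now assume (i)--(iii). By (ii), there is a symplectic basis in which
\[
    V=\begin{pmatrix}V_1&V_2+I\\V_2^T&N+N^T\end{pmatrix},\qquad V_1=V_1^T,
\]
with integral $G\times G$ blocks. Put $D=\operatorname{diag}((1-\bar t)I,I)$. Following Ko \cite{Ko}, consider
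\[
    A=\frac{D^*\Phi_VD}{1-t}=\begin{pmatrix}(2-t-\bar t)V_1&(1-t)V_2+I\\(1-\bar t)V_2^T+I&N+N^T\end{pmatrix}.
\]
This is an even Hermitian matrix with determinant $(-1)^G\Delta_K$. Its signature is zero at $t=1$ and is $\sigma_K(\zeta)$ at $t=\zeta\ne1$. By (i), rescaling one basis vector by $u^{-1}$ makes its determinant $\pm1$ over $R$. The statement above therefore applies. Adding $\begin{psmallmatrix}0&1\\0&0\end{psmallmatrix}$ to $V$ adds $\begin{psmallmatrix}0&1\\1&0\end{psmallmatrix}$ to $A$. After enlarging $V$, we thus have a matrix $Q$ over $\Lambda$ with
\[
    A':=Q^*AQ\equiv\begin{pmatrix}0&I\\I&0\end{pmatrix}\pmod\kappa.
\]
The integer matrix $Q_0=\begin{psmallmatrix}I&-N\\0&I\end{psmallmatrix}$ carries $A(1)$ to the same standard form. Replacing $Q$ by $Q\,Q(1)^{-1}Q_0$, we may assume that $Q(1)=Q_0$. The lower left block of $Q$ is then divisible by $1-\bar t$, so $T=DQD^{-1}$ has entries in $\Lambda$. Moreover,
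\[
    T^*\Phi_VT=\begin{pmatrix}*&A'_{12}\\-tA'_{21}&(1-t)A'_{22}\end{pmatrix}.
\]
Let $x_1,\dots,x_G$ be the last $G$ columns of $T$, and let $y_1,\dots,y_G$ be the first $G$ columns multiplied by $-\bar t$. Since $A'_{22}$ is Hermitian and $\lambda$ determines $\mu$ over $\Lambda$, the value $\mu(x_i)$ is represented by the $i$th diagonal entry of $A'_{22}$. The images of these vectors over $R$ therefore satisfy the hypotheses of Lemma \ref{isotropic}, and $w_n(V)=G$.
\end{proof}

\subsection{Examples}
The first family below includes cables whose companions have nonzero Arf invariant. The knots of the second admit no certificate in the sense of \cite{Shen}, by \cite[Proposition 6.1]{Shen}.

\begin{corollary}
\begin{enumerate}[label=(\alph*)]
    \item If $n\ge2$ is even, then $\shn_n(C_{n,1}(J))\le2\galg(J)+1$ for every knot $J$. Moreover, $\shn_n(C_{n,1}(T_{2,2j+1}))=2j+1$ for all $j\ge0$.
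    \item If $n\ge5$ is coprime to $6$, there is a knot $K$ with $\shn_n(K)=3$ and $\Delta_K\not\equiv1\pmod{t^n-1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), the cable $K$ has $\Delta_K(t)=\Delta_J(t^n)$ and $\sigma_K(\zeta)=\sigma_J(\zeta^n)$. In particular $\Delta_K(-1)=1$, so $\Arf(K)=0$. Theorems \ref{main-criterion} and \ref{main-bound} apply, and $\galg(K)\le\galg(J)$ \cite{FMP22,McCoy}. For $J=T_{2,2j+1}$ we have $\galg(J)\le j$. As in \cite{Shen}, choose $\zeta$ of $2$-power order with $\zeta^n=-1$. Then $2\gfour(K)\ge|\sigma_K(\zeta)|=2j$.

For (b), Kondo \cite{Kondo} realizes every Alexander polynomial by a knot of unknotting number one. Take such a knot with
\[
    \Delta_K=(t-1+t^{-1})^2+2(2-t^n-t^{-n}).
\]
The algebraic genus is at most the unknotting number \cite{FL18}, so $\galg(K)\le1$. The element $t-1+t^{-1}$ is a unit of $R$, since $|e^{\pi in/3}-1|=1$, and its square is not $1$. The polynomial $\Delta_K$ is positive on the unit circle, so all signatures vanish. Finally, $\Delta_K(-1)=17$, so $\Arf(K)=0$ and $K$ is not slice. Theorems \ref{main-criterion} and \ref{main-bound} give $\shn_n(K)=3$.
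\end{proof}

\section{Signature bounds and spheres with noncyclic complement}\label{sec:signatures}
Fix $n\ge2$. We modify a slice knot by surgeries that preserve its Alexander module and its shake sliceness, but create a large metabelian signature.

\subsection{Construction of the knots}
Let $J$ be the stevedore knot $6_1$, with exterior $E_J$. Its Alexander module is $\Lambda/((2t-1)(t-2))$. Choose an element $\eta$ of the commutator subgroup of $\pi_1(E_J)$ representing a generator, and let $\ell\in\pi_1(E_J)$ be the $n$-framed longitude.

The knot $J$ bounds a ribbon disk whose complement has group $\langle m,a\mid mam^{-1}=a^2\rangle$, with $m$ a meridian \cite{FT}. Capping this disk gives a generating sphere $S\subset X_n(J)$. The group $\pi=\pi_1(X_n(J)\setminus S)$ is obtained by killing $\ell=m^{\pm n}$. This forces $a^{2^n-1}=1$, so $\pi$ is finite.

We use the classical surgery method for realizing Alexander polynomials. Place $k$ split, $0$-framed Hopf links in a ball in $E_J$, and put a kink in each component. Changing the crossing at a kink is a finger move along a short arc, and it preserves the link type in $S^3$. We may first isotope these arcs in the complement of the link, allowing them to pass through $J$. Since meridians generate $\pi_1(E_J)$, the arcs can be made to represent any prescribed elements of this group. In each Hopf link, use $\ell$ for one component and $\eta$ for the other.

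The result is a $0$-framed link $\gamma\subset E_J$ with null-homotopic components. In $S^3$ it is still a split union of Hopf links. Surgery on $\gamma$ therefore gives $S^3$, and turns $J$ into a knot $K=K_k$. Let $Z$ be the trace of this surgery, a cobordism from $E_J$ to $E_K$ that is a product on the boundary torus. Then $Z\simeq E_J\vee\bigvee^{2k}S^2$, where each sphere is the union of a handle core and a null-homotopy with one double point. Choose the kinks so that these double points are negative. Since the framings are zero, each sphere has normal Euler number $2$. The intersection matrix of the spheres over $\Z[\pi_1(E_J)]$ is thus the sum of $k$ copies of
\begin{equation}\label{eq:block}
    \begin{pmatrix}2-\ell-\ell^{-1}&1\\1&2-\eta-\eta^{-1}\end{pmatrix}.
\end{equation}

\begin{lemma}\label{construction}
The map $\pi_1(E_K)\to\pi_1(Z)\cong\pi_1(E_J)$ induces an isomorphism of maximal metabelian quotients. Moreover, $\Delta_K=\Delta_J$, $\galg(K)\le1$, and $K$ is $n$-shake slice.
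\end{lemma}

\begin{proof}
The map is onto, because $Z$ is also obtained from $E_K\times I$ by attaching $2$-handles. Abelianization kills $\eta$, so \eqref{eq:block} is invertible over $\Lambda$. Hence the spheres map to a basis of $H_2(Z,E_K;\Lambda)$, and $H_1(E_K;\Lambda)\to H_1(Z;\Lambda)$ is an isomorphism. This proves the first two assertions. The third follows because $2\galg$ is at most the breadth of the Alexander polynomial \cite{Feller,FL18}. Note also that $Z$ identifies the meridians and Seifert longitudes of $J$ and $K$.

Attach $2$-handles to $X_n(J)$ along $\gamma\subset\partial X_n(J)$. This gives a smooth, simply connected manifold $X^+$ with boundary $S^3_n(K)$ and with $\pi_1(X^+\setminus S)=\pi$. The $2k$ spheres lie in $X^+\setminus S$. Add a positive cusp to each, so that their normal bundles become trivial. Since $\ell=1$ in $\pi$, the $k$ spheres associated with $\ell$ now have vanishing intersection and self-intersection numbers over $\Z[\pi]$. The other $k$ spheres are framed algebraic duals for them.

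Finite groups are good. By the sphere embedding theorem \cite{FQ,PRT}, the first $k$ spheres are therefore homotopic in $X^+\setminus S$ to disjoint framed embedded spheres with geometrically dual spheres. Surgery on them gives a simply connected manifold $X'$ with boundary $S^3_n(K)$ and vanishing Kirby-Siebenmann invariant, in which $S$ generates $H_2(X')\cong\Z$. The original cocore has algebraic intersection zero with the surgered spheres, so the class in $H_2(X',\partial X')$ dual to $S$ has a meridian of $K$ as its boundary.

Thus the identity of $S^3_n(K)$ is compatible with an isometry $H_2(X')\cong H_2(X_n(K))$. By Boyer's theorem \cite[Theorem 0.7 and Proposition 0.8]{Boyer}, such a pair is realized by a homeomorphism when the manifolds are simply connected, their Kirby-Siebenmann invariants agree, and their boundary is a rational homology sphere. The image of $S$ is a generating sphere in $X_n(K)$.
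\end{proof}

\subsection{The lower bound}
We use the following properties of von Neumann $\rho$-invariants. The idea of overwhelming the constant in (2) is due to Cochran and Teichner \cite{CT}.
\begin{enumerate}
    \item If $W$ is a compact oriented topological $4$-manifold and $\phi\colon\pi_1(W)\to\Gamma$ is a homomorphism, then $\rho(\partial W,\phi)=\sign^{(2)}_\Gamma W-\sign W$; see \cite{Cha16}.
    \item For each closed oriented $3$-manifold $Y$ there is a constant $c_Y$ with $|\rho(Y,\phi)|\le c_Y$ for all $\phi$ \cite{CheegerGromov}.
    \item If $\Gamma$ has a finite normal abelian $p$-subgroup with quotient $\Z$, then $b_2^{(2)}(W;\Gamma)\le\dim H_2(W;\mathbb F_p)$. This is \cite[Theorem 3.11]{Cha14}, since $\Gamma$ is amenable and lies in Strebel's class $D(\mathbb F_p)$ \cite[Lemma 6.8]{ChaOrr}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{main-noncyclic}]
Fix $r$. We show that $\shn_n(K_k)>2r+1$ for large $k$. Then $K_k$ is not slice, and Lemma \ref{construction} gives the remaining assertions.

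Suppose that $\shn_n(K)\le2r+1$ for $K=K_k$. After finger moves, some generating sphere meets $C$ in exactly $2r+1$ points. Let $U$ be its exterior. Let $F\subset B^4$ be the corresponding planar surface for $L_r$, with exterior $W\subset U$. Then $H_1(W)\cong\Z$, $H_2(W)\cong\Z^{2r}$ and $\sign W=0$.

Trivialize the normal bundle of $F$ so that $H_1(F\times\{1\})\to H_1(W)$ is zero. The boundary of $F\times\{1\}$ then consists of the longitudes having total linking number zero with $L_r$. It follows that $\partial W=E_K\cup N$, where the $3$-manifold $N$ and the gluing, in meridian-longitude coordinates, depend only on $n$ and $r$. Thus $Z'=Z\cup(N\times I)$ is a cobordism from $Y=E_J\cup N$ to $\partial W$, and $Y$ is independent of $k$.

We next construct a metabelian quotient of $\pi_1(W)$. Let $q$ be the largest prime dividing $n$, and let $p$ be a prime dividing $2^q-1$. Then $p\equiv1\pmod q$, so $p\nmid n$. The manifold $U$ is a homology cobordism between $S^3_n(K)$ and $L(n,1)$ \cite[Lemma 3.1]{FMNOPR}. Its $q$-fold cyclic cover $\widetilde U$ is an $\mathbb F_q$-homology cobordism, and hence a rational one. With $\Sigma_q(K)$ the cyclic branched cover, we have
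\[
    H_1(\partial\widetilde U)\cong H_1(\Sigma_q(K))\oplus\bigl(\Z/\tfrac nq\Z\bigr)^2,\qquad |H_1(\Sigma_q(K))|=(2^q-1)^2.
\]
The kernel of $H_1(\partial\widetilde U)\to H_1(\widetilde U)$ has order $|H_1(\partial\widetilde U)|^{1/2}$ \cite[Lemma 3]{CassonGordon}. So $H_1(\Sigma_q(K))$ maps nontrivially to the $p$-primary part $A$ of $H_1(\widetilde U)$.

Let $\Gamma_0=\pi_1(U)/\ker(\pi_1(\widetilde U)\to A)$. It has $A$ as a normal subgroup with quotient $\Z/q\Z$. Inclusion and abelianization define
\[
    \phi\colon\pi_1(W)\longrightarrow\Gamma_0\times\Z.
\]
Let $\Gamma$ be its image. The kernel of $\Gamma\to\Z$ lies in $A$, so (1) and (3) give
\begin{equation}\label{eq:upper}
    |\rho(\partial W,\phi)|\le b_2^{(2)}(W;\Gamma)\le2r.
\end{equation}

Since $\Gamma$ is metabelian, Lemma \ref{construction} shows that $\phi|_{\partial W}$ extends over $Z'$. The Alexander module is generated by $\eta$ and surjects onto $H_1(\Sigma_q(K))$, so $\phi(\eta)$ is a nontrivial element of $A$. The curve $\ell$ is null-homotopic in $S^3_n(K)\subset U$, so $\phi(\ell)=(1,n)$. These two elements therefore generate the direct product of two nontrivial cyclic groups.

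By induction from this abelian subgroup, the $L^2$-signature of \eqref{eq:block} is the Haar average, over its characters, of the signature of a matrix $\begin{psmallmatrix}x&1\\1&y\end{psmallmatrix}$. The entries $x$ and $y$ are independent, take values in $[0,4]$, and have mean $2$. Each therefore exceeds $1$ with probability at least $\frac13$. The signature is never negative, and it is $2$ when $x,y>1$. So the average is at least $\frac29$.

Now $Z'\simeq Y\vee\bigvee^{2k}S^2$, and classes from $Y$ lie in the radical of the intersection form. Hence $\sign^{(2)}_\Gamma Z'\ge2k/9$, while $\sign Z'=0$. By (1), (2) and \eqref{eq:upper},
\[
    \frac{2k}9\le|\rho(\partial W,\phi)|+|\rho(Y,\phi)|\le2r+c_Y.
\]
This fails for large $k$.
\end{proof}

\begin{remark}
For these knots, the least genus of a generating surface with $2s+1$ cocore intersections is one for $0\le s\le r$, and zero for large $s$. A profile can thus have an arbitrarily long constant stretch followed by a drop, which is a partial answer to \cite[Question 6.4]{Shen}. By Theorem \ref{main-formula}, the sequence $s\mapsto\gZ(L_s)$ never behaves in this way.
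\end{remark}

\section{Scope of the results and further questions}\label{sec:scope}

\subsection{The norm condition}
Condition (i) of Theorem \ref{main-criterion} is a Fox-Milnor condition in the group ring. It does not follow from the conditions of \cite[Theorem 1.1]{FMNOPR}, because a totally positive cyclotomic unit need not be a square.

\begin{proposition}\label{twenty-nine}
There is a knot $K$ with $\prod_{\zeta^{29}=1}\Delta_K(\zeta)=1$, with $\Arf(K)=0$, and with $\sigma_K$ identically zero, which is not $\Z/29\Z$-shake slice.
\end{proposition}

\begin{proof}
Let $\zeta=e^{2\pi i/29}$, and put
\[
    T=\{2,3,5,7,8,9,11,13\},\qquad f(t)=\prod_{a\in T}(t^a+t^{-a}).
\]
Then $f(\zeta)$ is a unit of $\Z[\zeta]$. The number $\zeta^b+\zeta^{-b}$ is negative exactly when $b\equiv\pm8,\dots,\pm14\pmod{29}$. For $j=0,\dots,6$, the set $2^jT$ contains $4,4,4,4,2,4,6$ such residues, respectively. Multiplication by $2^7$ preserves $T\cup-T$, and $2$ is a primitive root modulo $29$. So all conjugates of $f(\zeta)$ are positive.

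The element $3$ has order $29$ in $\mathbb F_{59}^\times$, so there is a homomorphism $\Z[\zeta]\to\mathbb F_{59}$ with $\zeta^2\mapsto3$. Up to a nonzero square, it sends $f(\zeta)$ to
\[
    \prod_{a\in T}(1+3^a)\equiv10\cdot28\cdot8\cdot5\cdot13\cdot37\cdot30\cdot26\equiv10\pmod{59},
\]
which is a quadratic nonresidue. Hence $f(\zeta)^7$ is not a square in $\Z[\zeta]$. By Kummer's lemma, every unit $v$ of $\Z[\zeta]$ is a power of $\zeta$ times a real unit, so $v\bar v$ is a square. Thus $f(\zeta)^7$ is not of the form $v\bar v$ with $v$ a unit.

Since $f(1)^7=2^{56}\equiv1\pmod{29}$, the polynomial
\[
    \Delta(t)=f(t)^7-\frac{2^{56}-1}{29}\sum_{i=-14}^{14}t^i+N(2-t^{29}-t^{-29})
\]
is integral for $N\in\Z$. It is symmetric with $\Delta(1)=1$, so it is the Alexander polynomial of a knot $K$. It is positive at all $29$th roots of unity, and hence on the whole unit circle when $N$ is large. Then $\sigma_K=0$. Increasing $N$ by one changes $\Delta(-1)$ by $4$, so we can also arrange that $\Arf(K)=0$. Finally, $\Delta(\zeta)=f(\zeta)^7$ is a totally positive unit, so the product in the statement is $1$. Condition (i) of Theorem \ref{main-criterion} fails.
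\end{proof}

\begin{remark}
Condition (i) has a direct interpretation in terms of torsion. The exterior $U$ of a sphere with cyclic complement is a $\Z[\Z/n\Z]$-homology cobordism from $L(n,1)$ to $S^3_n(K)$. The Reidemeister torsions of its ends differ by the factor $\Delta_K$. By duality, this factor is $u\bar u$ up to trivial units, where $u$ is the Whitehead torsion of $(U,L(n,1))$.
\end{remark}

\subsection{The zero-framing case}
Our cancellation argument requires $n\ne0$. At framing zero, Feller-Park-Powell \cite[Theorem 1.5 and Corollary 1.6]{FPP} proved that $\gcyc_0(K)=\gZ(S_{2r+1,0}(K))=\gZ(K)$ for all $r$. The first formula of Theorem \ref{main-formula} therefore holds at every integer framing. We have no analogue of Theorem \ref{main-noncyclic} at framing zero, where it would give $0$-shake slice knots that are not slice.

\subsection{The slice genus}
The shaking number is a concordance invariant \cite[Proposition 2.2]{Shen}, so the upper bound of Theorem \ref{main-bound} may be minimized over all $\Z/n\Z$-shake slice knots in a concordance class. Theorem \ref{main-noncyclic} shows that a finite shaking number can exceed $2\gfour+1$. Its proof relies on homology in a branched cover of degree dividing $n$, which a $\Z/n\Z$-shake slice knot does not have. We leave the following open, even for $n=1$.

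\begin{question}
Is there a $\Z/n\Z$-shake slice knot $K$ with $\shn_n(K)>2\gfour(K)+1$?
\end{question}

\end{document}
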